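\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\iup}{\textup{i}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The Feingold--Frenkel algebra and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all roots of the hyperbolic Kac--Moody algebra $\mathrm A_1^{++}$ whose multiplicity attains Frenkel's bound. We also express the denominator of this algebra as the $\mathrm{SU}(2)$ average of a Borcherds product, which gives a multiplicity formula valid at all levels.
\end{abstract}

\maketitle

\section{Introduction}

In 1983 Feingold and Frenkel \cite{FF} discovered that the partition function $p(n)$ governs many root multiplicities of the hyperbolic Kac--Moody algebra $\F=\mathrm A_1^{++}$. To describe their results, let
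\[
Q^*=\{\beta=(\ell,r,d)\in\Z\times\tfrac12\Z\times\Z\},\qquad
N=N(\beta)=\ell d-r^2=-\tfrac12(\beta|\beta).
\]
The root lattice $Q$ is given by $r\in\Z$, and the other vectors of $Q^*$ will be called \emph{odd}. The simple roots are $(0,-1,0)$, $(0,1,1)$ and $(1,0,-1)$. The real roots are the vectors of $Q$ with $N=-1$, and the positive imaginary roots are the nonzero vectors of $Q$ in the cone $N,\ell,d\geq0$. Roots with $N\leq0$ have multiplicity $1=p(N+1)$. Every other positive root is conjugate under the Weyl group to a unique \emph{reduced} root, meaning that $0\leq2r\leq\ell\leq d$. We call $\ell$ the level.

Write $(a;q)=\prod_{k\geq0}(1-aq^k)$, and let partition functions vanish at negative arguments. Feingold and Frenkel proved that $\mult\beta=p(N+1)$ at level one, and that at level two $\mult\beta$ is the coefficient of $q^{N+1}$ in
\begin{equation}\label{two}
\frac{(q^2;q^4)}{(q;q)}\cdot\frac{(-q;q^2)-(q;q^2)-2q}{2q^3}
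=\frac{1-q^{20}+q^{22}-\cdots}{(q;q)}.
\end{equation}
Frenkel's conjecture \cite{Frenkel}, \cite[Exercise 13.37]{Kac} asserts that $\mult\beta\leq p(N+1)$ at every level. Its analogue for $\mathrm E_{10}$ is false \cite{KMW}. Niemann \cite{Niemann} obtained a slightly weaker bound by embedding $\F$ in a Borcherds algebra, and Legros \cite{Legros} has recently proved the conjecture for $\F$.

Our main theorem decides when the bound is attained.

\begin{theorem}\label{main}
Let $\beta$ be a reduced root with $N>0$. If $\ell=1$, or $N\leq18$, or $\beta$ is one of
\begin{equation}\label{six}
(4,1,5),\quad(3,1,7),\quad(4,0,5),\quad(4,2,6),\quad(3,0,7),\quad(5,2,5),
\end{equation}
then $\mult\beta=p(N+1)$. In all other cases $\mult\beta<p(N+1)$.
\end{theorem}

The non-strict inequality contained in this statement is Legros's theorem, and we claim no priority for it. To our knowledge the determination of the cases of equality is new. We do not use \cite{Legros}, and have not compared the two arguments in detail. Frenkel's conjecture in higher rank is not addressed here.

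Formulae for $\mult\beta$ have been obtained one level at a time, up to level five, and the survey \cite{CFL} asks for one that covers all levels. Our second result goes in this direction. Define $p_\sigma$ by $\sum p_\sigma(n)q^n=1/\bigl((q;q)(q^{23};q^{23})\bigr)$. For $\beta\in Q^*$ and $j\equiv2r\pmod2$ put
\[
\mu(\beta,j)=p_\sigma\bigl(1+N-\tfrac{23}4j^2\bigr)
+[\beta\in23Q^*]\,p_\sigma\bigl(1+\tfrac N{23}-\tfrac14j^2\bigr),
\]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ if not. Let $Q^*_+$ consist of the positive real roots and the nonzero vectors of $Q^*$ in the cone.

\begin{theorem}\label{avg}
The product $\prod_{\beta>0}(1-e^\beta)^{\mult\beta}$ is the constant term in $z$ of
\[
(1-z^2)\prod_{\beta\in Q^*_+}\prod_j(1-z^je^\beta)^{\mu(\beta,j)}.
\]
\end{theorem}

Taking logarithms gives a finite formula for each multiplicity, although not one in closed form. For example, if $0<N\leq44$ then, at every level,
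\begin{multline}\label{small}
\mult\beta=p(N+1)-\tfrac12[\beta/2\text{ odd}]\,p\bigl(\tfrac{N-19}4\bigr)\\
-\tfrac12\sum p\bigl(N(\beta')-\tfrac{19}4\bigr)\,p\bigl(N(\beta'')-\tfrac{19}4\bigr),
\end{multline}
summed over odd $\beta',\beta''\in Q^*_+$ with $\beta'+\beta''=\beta$. This explains the power $q^{20}$ in \eqref{two}.

To prove Theorem~\ref{main} we compare Peterson's recursion for $\F$ with two bilinear identities derived from Niemann's algebra. The observation that singular weight products satisfy a wave equation is due to Borcherds \cite{B95}. The numerical steps need only a table of $p(n)$ and values of the elementary functions displayed below.

\section{Bilinear identities}

Put $\langle\,,\rangle=-(\,|\,)$, $\rho=(2,\frac12,3)$, $P(N)=p(N+1)$ and $\xi=\max(N,0)^{1/2}$. Then $\langle\rho,\alpha\rangle=1$ for each simple root $\alpha$.

Adjoin an orthogonal vector $\gamma$ with $(\gamma|\gamma)=46$, and let $L$ be the lattice of all $\beta+j\gamma/2$ with $\beta\in Q^*$ and $j\equiv2r\pmod 2$. It is the sum of a hyperbolic plane and an even binary lattice of determinant $23$. Such binary lattices form one genus, so $L$ is the root lattice of Niemann's algebra $\mathcal G_{23}$.

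We need the following facts from \cite[Theorem 1.7 and its corollary]{Niemann}; see also \cite{B92}. A vector $\alpha\in L$ has multiplicity
\[
p_\sigma\bigl(1-\tfrac12(\alpha|\alpha)\bigr)+[\alpha\in23L^*]\,p_\sigma\bigl(1-\tfrac1{46}(\alpha|\alpha)\bigr),
\]
which is $\mu(\beta,j)$ in our coordinates. The denominator $\Phi$ of $\mathcal G_{23}$ is anti-invariant under the Weyl group, and is a sum of exponentials of forward vectors of norm zero.

Choose the chamber containing $\rho-\epsilon\gamma$, with $\epsilon>0$ small. The positive roots are $\gamma$ and the roots with $\beta\in Q^*_+$. Both $\gamma$ and the simple roots of $\F$ are simple, so the Weyl vector is $\rho-\gamma/2$. With $z=e^{\gamma/2}$ this gives
\[
\Phi=e^\rho(z^{-1}-z)\exp\Bigl(-\sum_\beta U_\beta(z)e^\beta\Bigr),\qquad
U_\beta(z)=\sum_{\beta/m\in Q^*_+}\frac1m\sum_j\mu(\beta/m,j)z^{mj}.
\]
Let $U_{\beta,j}$ be the coefficient in $U_\beta$ of the $(j+1)$-dimensional character of $\mathrm{SU}(2)$, that is, the coefficient of $z^j$ minus that of $z^{j+2}$. Further set
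\[
c(\beta)=\sum\frac{\mult(\beta/m)}m,\qquad c^+(\beta)=\sum\frac{P(N/m^2)}m,
\]
summed over the $m$ for which $\beta/m$ is a positive root of $\F$.

If $N<0$ then $U_\beta=c(\beta)$. The same holds for $N=0$, except that for a primitive null vector $\delta$,
\begin{equation}\label{null}
U_{23k\delta}(z)=c(23k\delta)+\sum_{m\mid k}\frac{z^{2m}+1+z^{-2m}}m.
\end{equation}
For $N>0$ we write $U_\beta=\chi_\beta+R_\beta$, where $\chi_\beta(z)=\sum_jp_\sigma(1+N-\frac{23}4j^2)z^j$.

\begin{proof}[Proof of Theorem~\ref{avg} and of \eqref{small}]
The coefficient of $z^{-1}$ in $\Phi$ is anti-invariant under the Weyl group of $\F$ and is supported on vectors with $N=23/4$. The only such vector with $0<2r<\ell<d$ is $\rho$, and its coefficient is $1$. Hence this series is the Weyl--Kac denominator of $\F$, proving the theorem.

Since the constant term against $1-z^2$ is the Haar integral, it follows that
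\[
c(\beta)=U_{\beta,0}-\tfrac12\sum_{j\geq1}\sum_{\beta'+\beta''=\beta}U_{\beta',j}U_{\beta'',j}+\cdots,
\]
where the omitted terms have at least three factors with $j\geq1$. Now $U_{\beta'}$ depends on $z$ only if $\beta'$ is odd with $N(\beta')\geq19/4$, or $\beta'\in Q$ with $N(\beta')\geq19$, or $\beta'=23k\delta$. By the reverse triangle inequality, only products of two factors with $j=1$ contribute when $N\leq44$. In particular $\mult\beta=P(N)$ for $N\leq18$. Removing the terms with $m\geq2$ from $c(\beta)$ and $U_{\beta,0}$ then gives \eqref{small}.
\end{proof}

From now on $\beta\in Q$ is reduced with $N>0$, so that $\ell\leq2\xi/\sqrt3$. An unspecified sum is over the ordered pairs $\beta'+\beta''=\beta$ of positive multiples of elements of $Q^*_+$. Primes refer to $\beta'$ and $\beta''$, and $w=\langle\beta',\beta''\rangle$. In all such sums $w\geq2\xi'\xi''$, $\xi'+\xi''\leq\xi$ and $N',N''<N$.

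Let $\omega=\langle\beta,\beta+2\rho\rangle=2N+6\ell+4d-2r$. For $\ell\geq3$ and $N\geq45$ we have
\[
2N\leq\omega\leq2N+4N/\ell+6\ell\leq\omega_+:=10N/3+18.
\]
Peterson's recursion \cite[Exercise 11.12]{Kac} reads
\begin{equation}\label{Pet}
\omega\,c(\beta)=\sum w\,c'c''.
\end{equation}
With $D=z\,d/dz$, the vanishing of the Laplacian of $\Phi$ says that
\[
\omega U_\beta-\tfrac{23}2\Bigl(D^2+2\,\frac{z+z^{-1}}{z-z^{-1}}D\Bigr)U_\beta
=\sum\bigl(wU'U''-\tfrac{23}2\,DU'\,DU''\bigr).
\]
The operator in parentheses on the left acts on the $j$th character by $j(j+2)$. Integrating over $\mathrm{SU}(2)$, or putting $z=\iup$, we obtain
\begin{align}
\omega U_{\beta,0}&=\sum\sum_{j\geq0}\bigl(w+\tfrac{23}2j(j+2)\bigr)U'_jU''_j,\label{H}\\
\omega U_\beta(\iup)-\tfrac{23}2D^2U_\beta(\iup)
&=\sum_{\beta'\in Q}w\,U'(\iup)U''(\iup)+46\sum_{\beta'\text{ odd}}o'o'',\label{Pi}
\end{align}
where $o=DU(\iup)/(2\iup)$.

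Let $x=q^{23}$, and define $f$, $r_k$ and $b_k$ by
\begin{gather*}
\sum f(N)q^{N+1}=\frac{(x;x^2)}{(q;q)},\qquad\sum r_kx^k=\frac1{(x^2;x)},\\
\sum b_ke^{-ks}=G(s):=\sum_{k\geq1}\frac k{\sinh ks}.
\end{gather*}
By the triple product identity,
\begin{gather*}
\chi_\beta(\iup)=f(N),\qquad\chi_{\beta,0}=\sum_kr_kP(N-23k),\\
-\tfrac{23}2D^2\chi_\beta(\iup)=46\sum_kb_kf(N-23k).
\end{gather*}
Note that $sG(s)$ decreases and that $G(s)\leq\pi^2/(4s^2)$. Poisson summation gives
\begin{equation}\label{G}
G(s)=\frac{\pi^2}{4s^2}-\frac1{2s}+\frac{\pi^2}{2s^2}\sum_{m\geq1}\operatorname{sech}^2\frac{\pi^2m}s.
\end{equation}

\section{Estimates for partition functions}

In this section $\beta$ need not be reduced and may be odd. Put
\begin{gather*}
C=\pi\sqrt{2/3},\qquad C'=C\sqrt{45/46},\qquad a_0=\frac{\sqrt{45/23}}{4\sqrt3}=\frac{C'}{4\pi},\\
\PP(M)=\Bigl(1-\frac1{C\sqrt M}\Bigr)\frac{e^{C\sqrt M}}{4\sqrt3\,M},\qquad
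F(N)=a_0\Bigl(1-\frac1{C'\xi}\Bigr)\frac{e^{C'\xi}}N,
\end{gather*}
and $E_c(M)=2\sinh\bigl(c\max(M,0)^{1/2}\bigr)$.

\begin{lemma}\label{asy}
For $n\geq8$ and $M=n-1/24$ we have $|p(n)/\PP(M)-1|\leq4e^{-C\sqrt M/2}$. For $N\geq49$ we have $1\leq f(N)/F(N)\leq1+1.5e^{-0.8\xi}$.
\end{lemma}

\begin{proof}
Let $h(y)=\cosh y-y^{-1}\sinh y$ and $T_c(M)=\sqrt c\,h(C\sqrt{cM})/(2\sqrt3M)$. Both $h(y)/y^2$ and $h(y)e^{-y}$ increase. Rademacher's formula \cite{Rad} is $p(n)=\sum_k\sqrt kA_kT_{1/k^2}(M)$, with $A_1=1$ and $|A_k|\leq\varphi(k)$. The first claim follows because $4\sum_{k\geq2}\varphi(k)k^{-5/2}<3.8$.

The $f(N)$ are the coefficients of $\eta(23\tau)/(\eta(\tau)\eta(46\tau))$, of weight $-1/2$. By \cite{Zuck} they have an expansion of the same shape, in which each polar term at the cusps of denominator $k$ contributes $\sqrt kA_kT_{c/k^2}(N)$. The transformation law of $\eta$ gives the following polar terms.
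\begin{itemize}
\item If $(k,46)=1$, then $c=45/46$ and $c=21/46$, each with an extra factor $\sqrt2$.
\item If $(k,46)=2$, then $c=24/23$.
\item If $(k,46)=46$, then $c=24$.
\end{itemize}
There are none if $(k,46)=23$. Estimating as before, the terms with $k\geq2$ total at most $9h(1.311\xi)/(2\sqrt3N)$. For $\xi\geq7$ this is less than the second term with $k=1$, which is positive and at most $0.69e^{-0.8\xi}$ times the first.
\end{proof}

Together with the first few values of $p$, this yields
\begin{gather}
E_C(n-\tfrac12)\leq4\sqrt3\,n\,p(n)\leq e^{C\sqrt n}\qquad(n\geq1),\label{pb}\\
p(n-23)\leq p(n)/3,\quad p_\sigma(n)\leq2p(n)\qquad(n\leq626).\label{third}
\end{gather}

\begin{lemma}\label{rem}
For $N>0$ the coefficients of $R_\beta$ are nonnegative, and its exponents satisfy $23j^2/2\leq14N/3$. Moreover:
\begin{enumerate}
\item $R_\beta(1)\leq2p(\lfloor N/2\rfloor+2)$ if $N\geq49$;
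\item $R_\beta(1)\leq\xi\,p(\lfloor2N/9\rfloor-9)$ if $\beta$ is odd;
\item if $\beta\in Q$ and $N\geq68$, the terms of $R_\beta$ other than the $\chi_{\beta/m}(z^m)/m$ with $\beta/m\in Q$ contribute at most $1.01p(\lfloor(N-19)/2\rfloor)$ to $R_\beta(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $j$ follows from $N(\beta/m)\geq3/4$. Coefficientwise, $1/(q;q^2)$ dominates $(1-q^{46})^{-2}/(q^{46};q^{46})$. Hence $\chi_\beta(1)\leq p(2N+2)$ for $\beta\in Q$, and $\chi_\beta(1)\leq2p(2N-19/2)$ for odd $\beta$. The second term of $\mu$ occurs only if $N>396$, and its sum over $j$ is at most $(2\sqrt{1+N/23}+1)\,p(\lfloor2N/23\rfloor+2)$. Now sum over $m\leq2\xi/\sqrt3$, noting that $m$ is odd when $\beta$ is.
\end{proof}

We measure the ratio $P/f$ by
\[
\lambda(\xi)=(C-C')\xi-\tfrac12\log\tfrac{45}{23}+\frac5{4\xi}-\frac1{\xi^2}\qquad(\xi\geq13/2).
\]
Continue $\lambda$ to the left along its tangent until it reaches $0$, at $\xi=3.834\ldots$, and by $0$ after that. Then $\lambda$ is convex and nondecreasing.

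\begin{lemma}\label{lam}
Let $\beta\in Q$.
\begin{enumerate}
\item $U_\beta(\iup)\geq e^{-\lambda(\xi)}c^+(\beta)$ unless $\beta=23k\delta$.
\item $e^{\lambda(\xi)}f(N)\leq(1+0.023/\xi)P(N)$ for $N\geq169$.
\item $Ne^{-\lambda(\xi)}P(N)\geq a_0E_{C'}(N-\frac25)$ for $N\geq0$, and the left side is at most $a_0e^{C'\xi}$ for $N\geq68$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's theorem gives, for $N\geq68$,
\[
0.007/\xi\leq\lambda(\xi)-\log\bigl(\PP(N+\tfrac{23}{24})/F(N)\bigr)\leq0.021/\xi.
\]
With Lemma~\ref{asy} this proves (2), and (3) for $N\geq68$. For smaller $N$, (3) is read off from a table of $p$.

For (1) we may assume $N>0$. If $\beta/m\in Q$, then $\chi_{\beta/m}(\iup^m)$ is $f(N/m^2)$ for odd $m$ and is at least $P(N/m^2)$ for even $m$. As $\lambda$ is monotone, it suffices to show that $f(N)-e^{-\lambda}P(N)$ is nonnegative and at least the absolute value of the remaining terms.

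For $N\geq68$ this follows from Lemma~\ref{rem}(3), because the errors to be absorbed, relative to $F(N)$, total less than $0.006/\xi$. For $N\leq67$ we have $f(N)=P(N)-P(N-23)$, and the only remaining term is $-p((N-19)/4)$, when $\beta/2$ is odd. The inequality is then checked from the table.
\end{proof}

\begin{lemma}\label{sign}
For odd $\beta$ we have $o_\beta\geq0$. If $0<N\leq625$ then $U_{\beta,j}\geq p(1+N-\frac{23}4j^2)$ for $j\geq1$ with $j\equiv2r\pmod2$, and $o_\beta\geq0.99p(N-\frac{19}4)$ for odd $\beta$.
\end{lemma}

\begin{proof}
Let $n=N-19/4$. The contribution of $\chi_\beta$ to $o_\beta$ is the coefficient of $q^n$ in
\[
\frac{(x^2;x^2)^3}{(x;x)(q;q)}=\frac{(x^2;x^2)}{(q;q)}\sum_{k\geq0}x^{k(k+1)/2}.
\]
This is at least $f(n-1)$. It is also at least $p(n)+p(n-23)-\sum_{k\geq2}p(n-23k)$, which is at least $p(n)$ in the range of \eqref{third}. By Lemma~\ref{rem}, $R_\beta$ changes it by at most $\frac13Np(\lfloor2N/9\rfloor-9)$, which is less than one per cent.

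Next let $n=N-23(j+2)^2/4$ and $n_+=\max(n,0)$. Since $(1-x^{j+1})/(x;x)$ dominates $1+x$,
\[
\chi_{\beta,j}\geq p(1+N-\tfrac{23}4j^2)+p(n+23j+1).
\]
The second term of $\mu(\beta,\cdot)$ contributes nonnegatively. A negative contribution from $m\geq2$ requires $m\mid j+2$, $m\leq11$ and $n\geq-m^2$, and then $n+23j+1\geq n_++15$. By \eqref{third} these contributions total at most $5p(1+\lfloor n_+/4\rfloor)\leq p(n_++15)$.
\end{proof}

\section{Lattice sums}

Again let $\beta\in Q$ be reduced. For $0<\ell'<\ell$ put $u=\ell'/\ell$ and $v=u(1-u)$. For $c\in\{C,C'\}$ and $\tau>0$ let
\[
Z=\sum E_c(N'-\tau)E_c(N''-\tau),\qquad M=N-\tau/v,\qquad X=c\sqrt M.
\]
The sum is over the $\beta'$ of level $\ell'$, either all those in $Q$ or all the odd ones.

\begin{lemma}\label{Z}
If $v\sqrt M\geq3/4$ then
\[
Z\geq e^X\Bigl(\frac{4\pi}{c\ell}\Bigl(vM\Bigl(1-\frac3X\Bigr)-\frac X8\Bigr)-1.59\,v^{1/2}M^{1/4}\Bigr).
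\]
If moreover $c=C$, $v\geq3/16$ and $X\geq10$, the term $X/8$ may be omitted.
\end{lemma}

\begin{proof}
Put $y=r'-ur$ and $R^2=M-y^2/v$. Then $(N'-\tau)/u+(N''-\tau)/(1-u)=R^2$. For fixed $r'$, the variable $t=(N'-\tau)/u$ runs over a coset of $\ell\Z$. The summand is log-concave in $t\in[0,R^2]$, and is at most $e^{cR}$. Substituting $t=R^2\cos^2\phi$ and unfolding the four quadrants shows that its integral is $4\pi\sqrt v\,R^2I_2(cR)$. Hence
\[
Z\geq\frac{4\pi\sqrt v}\ell\sum_yg(y)-\sum_ye^{cR},
\]
where $g(y)=R^2I_2(cR)$ and both sums are restricted to $y^2\leq vM$. As $cR\leq X-cy^2/(2v\sqrt M)$, Poisson summation bounds the last sum by $1.59v^{1/2}M^{1/4}e^X$.

Let $i_k(X)=\sqrt{\pi/(2X)}\,I_{k+1/2}(X)$. Sonine's integral \cite[\S12.13]{Watson} gives
\[
\int g(y)e^{2\pi\iup my}\,dy=2\sqrt v\,M^{3/2}X^2\,\frac{i_2(Y)}{Y^2},\qquad Y^2=X^2-4\pi^2m^2vM.
\]
Also $2Xi_2(X)=e^X(1-3/X+3/X^2)-e^{-X}(1+3/X+3/X^2)$. Thus $m=0$ yields the main term.

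Under the additional hypotheses, $Y^2=X^2(1-6vm^2)<0$ for $m\neq0$, and so $|i_2(Y)|\leq1$. These terms total at most $35\sqrt vM^{3/2}$, and are absorbed by the $3/X^2$.

In general, $g$ is a convex increasing function of $R^2$, so that $g''\geq-(2/v)\,\partial g/\partial M$. The trapezoidal rule then gives
\[
\sum g\geq\Bigl(1-\frac1{4v}\frac\partial{\partial M}\Bigr)\int g.
\]
Since $\partial_M(M^{3/2}i_2(X))=\frac12cMi_1(X)\leq\frac14\sqrt Me^X$, the loss is the term $X/8$.
\end{proof}

For $N\geq45$ define
\begin{gather*}
\varpi=\frac3{4(N-28)^{3/4}}\Bigl(1-\frac3{C\sqrt{N-28}}\Bigr)^{-1},\qquad M_0=N-\tfrac{189}8,\\
\theta(N)=\Bigl(1-\frac3{C\sqrt{M_0}}\Bigr)\min_{l\in\{5,\,2\xi/\sqrt3\}}\tfrac12(1-1/l)(1-l\varpi),\\
O(N)=0.3628\,\theta(N)\,\frac{M_0\,e^{C\sqrt{M_0}}}{(N-19)^2},\qquad S(N)=\tfrac12(N+69)\,O(N).
\end{gather*}
The function $\theta$ is positive and increasing.

\begin{lemma}\label{odd}
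Let $\ell\geq3$ and $N\geq45$, and put $n'=N'-19/4$, $n''=N''-19/4$. Summing over odd $\beta'$,
\[
\sum p(n')p(n'')\geq O(N),\qquad\sum(w+\tfrac{69}2)\,p(n')p(n'')\geq S(N).
\]
\end{lemma}

\begin{proof}
We have $\sqrt{n'n''}\leq(N-19)/4$ and $w+69/2\geq2\sqrt{n'n''}+44$. By \eqref{pb} the two sums are therefore at least $1$ and $(N+69)/2$ times $\sum_{\ell'}Z/(3(N-19)^2)$, where $c=C$ and $\tau=21/4$.

Give weight $1$ to the levels with $1/4<u<3/4$, and weight $2/5$ to $u=1/4$ and $u=3/4$. Checking each class of $\ell$ modulo $4$, the total weight is at least $\max(2\ell/5,(\ell-1)/2)$, and the weighted mean of $v$ is at least $2/9$. At these levels Lemma~\ref{Z} gives
\[
Z\geq\frac{4\pi}{C\ell}(1-\ell\varpi)\,vH\Bigl(N-\frac{21}{4v}\Bigr),\qquad H(M)=M\Bigl(1-\frac3X\Bigr)e^X.
\]
As $H$ is convex and increasing, so is the right side as a function of $v$. Apply Jensen's inequality, and note that $(1-1/l)(1-l\varpi)$ is concave in $l$.
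\end{proof}

\section{Proof of Theorem~\ref{main}}

We use induction on $N$. Thus $c\leq c^+$ for all vectors with smaller $N$.

\subsection*{Level two}
By Euler's expansion of $(-z;q^2)$, the difference between $1/(q;q)$ and \eqref{two} is
\[
\frac{(q^2;q^4)}{(q;q)}\sum_{k=5,7,\dots}\frac{q^{k(k-1)}(1-q^{k-3})}{(1-q^2)(1-q^4)\cdots(1-q^{2k})}.
\]
Its coefficients are positive from $q^{20}$ onwards. We may therefore assume that $\ell\geq3$.

\subsection*{The range $N\leq44$}
By \eqref{small} the bound holds, with equality unless $\beta$ is a sum of two odd vectors with $N',N''\geq19/4$. Such a sum has $N\geq19$. The condition on $\beta'$ is $\ell'd'\geq5$ for $|r'|=1/2$, and $\ell'd'\geq7$ for $|r'|=3/2$; larger $|r'|$ are of no help. As $\ell\leq7$, a decomposition exists precisely in the following cases:
\begin{itemize}
\item $\ell=3$ and $d\geq8$;
\item $\ell=4$ and $d\geq6+[r=2]$;
\item $\ell=5$ and $d\geq5+[r=2]$;
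\item $\ell=6$ or $\ell=7$.
\end{itemize}
The roots with $N\geq19$ that remain are those in \eqref{six}.

\subsection*{The range $45\leq N\leq169$}
By Lemma~\ref{sign} and \eqref{null}, a term of \eqref{H} with $j\geq1$ can be negative only if $j\geq4$ and one of the two vectors is $23k\delta$ with $k\geq3$. For $N\leq169$ and $\ell\geq2$ the other vector then has $N''\leq31$, and the term vanishes. Comparing \eqref{Pet} with \eqref{H}, induction shows that
\begin{equation}\label{cU}
c(\beta)\leq U_{\beta,0}\qquad(N\leq169),
\end{equation}
the cases $N\leq0$ and $\ell=1$ being immediate. Keeping the terms with $j=1$ gives, for $\ell\geq3$,
\[
c(\beta)\leq U_{\beta,0}-S(N)/\omega_+.
\]

The terms with $m\geq2$ in $U_{\beta,0}$ are at most those in $c(\beta)$ if $N\leq75$, because then $N/m^2<19$. Otherwise they are at most $2p(\lfloor N/4\rfloor+1)$. In either case, expanding $\chi_{\beta,0}$,
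\[
\mult\beta\leq P(N)+1.2\,p(N-45)-S(N)/\omega_+.
\]
For $N\leq48$ we have $S(N)>900>1.2\,\omega_+p(3)$. For larger $N$, \eqref{pb} gives
\[
\frac{S(N)}{\omega_+p(N-45)}\geq0.377\,\theta(N)\,
\frac{(N+69)(N-45)M_0}{(N-19)^2(N+5.4)}\,e^{C(\sqrt{M_0}-\sqrt{N-45})}.
\]
On $[49,169]$ the exponential decreases and the other factors increase. Divide this range at $60$, $80$, $115$ and $150$, and evaluate each factor at its unfavourable endpoint. The resulting lower bounds are $1.33$, $1.90$, $1.47$, $1.29$ and $1.23$. Hence $\mult\beta<P(N)$.

\subsection*{An inequality for $N>169$}
Suppose from now on that $\mult\beta\geq P(N)$. We shall reach a contradiction. Put
\[
K=e^{\lambda(\xi)-\lambda(\xi')-\lambda(\xi'')}\geq1,\qquad
\Gamma=\frac1{P(N)}\sum_{\beta'\in Q}w\,c^+(\beta')c^+(\beta'')(K-1),
\]
and $s=23\bigl(C'/(2\xi)-1/N\bigr)$. We claim that
\begin{equation}\label{key}
\Gamma+\frac{46e^{\lambda(\xi)}}{P(N)}\sum_{\beta'\text{ odd}}o'o''
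\leq\LL:=46.6\,G(s)+24\ell\,G(\ell s)+0.08\xi+0.2.
\end{equation}

Apply Lemma~\ref{lam}(1) on the right of \eqref{Pi}. It fails only at $\beta'=23k\delta$, where by \eqref{null} the deficit is at most $\sum_{m\mid k,\ m\text{ odd}}1/m$. There $w=23kh$ and $N''=N-w$, with $h=\langle\beta,\delta\rangle$.

The function $F$ is log-concave, and its logarithmic derivative at $N$ is at least $s/23$. So for $N''\geq49$, Lemmas~\ref{asy} and~\ref{rem} bound $f(N'')$ and $|U''(\iup)|$ by $1.01$ and $1.04$ times $f(N)e^{-(N-N'')s/23}$. Relative to $f(N)$, the contributions to be accounted for are as follows.
\begin{itemize}
\item On the left, $\chi_\beta$ contributes at most $\omega+1.01\cdot46\,G(s)$.
\item On the left, $R_\beta$ contributes at most $\omega_+R_\beta(1)/f(N)<0.18$.
\item The deficits for a given $\delta$ total at most $1.04\cdot23h\,G(hs)$. One $\delta$ has $h=\ell$. All others have $h\geq\xi$, and at most $3h_0/\xi$ of them have $h\leq h_0$. Since $s\xi>27$, these others contribute less than $10^{-8}\xi$.
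\item For $N''<49$ we bound $f(N'')$ and $|U''(\iup)|$ by $2\cdot10^5+N$ instead. Their coefficients total less than $N^2/2$, so this adds less than $0.015$.
\end{itemize}
Now multiply \eqref{Pi} by $e^{\lambda(\xi)}/P(N)$ and use Lemma~\ref{lam}(2). By \eqref{Pet} and our supposition, $\sum w\,c^+(\beta')c^+(\beta'')\geq\omega P(N)$. Subtracting this proves \eqref{key}.

Order each pair so that $\xi'\leq\xi''$, and put $\Delta=\xi-\xi''$. Then
\begin{equation}\label{kap}
\log K\geq\kappa\bigl(\xi,\min(\Delta,\xi/2)\bigr),\qquad
\kappa(\xi,\Delta):=\lambda(\xi)-\lambda(\xi-\Delta)-\lambda(\Delta).
\end{equation}
The function $\kappa$ increases with $\xi$, and is concave and increasing in $\Delta\in[0,\xi/2]$.

\subsection*{The range $N\geq625$}
Let $g(\xi)=(C-C')\xi-\lambda(\xi)$. This function increases, and $\xi g'(\xi)$ decreases for $\xi\geq13/2$. Hence $\kappa(\xi,u\xi)\geq\kappa(25,25u)$ for $u\leq1/2$.

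The concave function $1-e^{-\kappa(25,25u)}$ is at least $0.64u(1-u)$ for $u\leq0.1$, since $25\lambda'(22.5)>0.64$. It exceeds $0.114$ at $u=0.2$ and $0.173$ at $u=0.4$. Comparing with the tangents of $0.64u(1-u)$ at $0.1$, $0.3$ and $0.5$ extends the inequality to all $u\leq1/2$. Therefore
\[
w(1-1/K)\geq1.28\,N'N''/N\qquad(N',N''\geq0).
\]

By Lemma~\ref{lam}(3) we get $\Gamma\geq1.28\,a_0e^{-C'\xi}\sum_{\ell'}Z$, with $c=C'$ and $\tau=2/5$. Lemma~\ref{Z} applies at every level. Bound the convex function $M(1-3/X)e^X$ below by its tangent at $M=N$, and use $\sum v=(\ell^2-1)/(6\ell)$ and $\sum\sqrt v\leq\pi\ell/8$. This gives
\[
\Gamma\geq1.28\Bigl(\tfrac16(1-\ell^{-2})(N-1.19\xi)-0.825(1-\ell^{-1})\xi-0.127\,\ell\sqrt\xi\Bigr).
\]
On the other hand, \eqref{G} yields
\[
\LL\leq0.1351N-0.48\xi+(0.07N+0.12\xi)/\ell.
\]
The difference of these two bounds is concave in $\ell$. At $\ell=3$ and $\ell=2\xi/\sqrt3$ it is at least
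\[
0.031N-0.49\xi-0.49\sqrt\xi\qquad\text{and}\qquad0.078N-0.9\xi-0.19\xi^{3/2}.
\]
Both are positive for $\xi\geq25$. Since $o',o''\geq0$, this contradicts \eqref{key}.

\subsection*{The range $169<N<625$}
Here we bound $\Gamma$ from below by means of \eqref{H}. Let
\[
\varepsilon(N)=\sum_{k\geq2}r_kP(N-23k)/P(N),
\]
so that $\chi_{\beta,0}=P(N)(1+\varepsilon(N))$. Put $t^2=N+23/24$ and $y_j(t)=\PP(t^2-j)/\PP(t^2)$. For $90\leq N\leq625$, Lemma~\ref{asy} shows that $\varepsilon(N)$ is within $10^{-5}$ of $\sum_{k\geq2}r_ky_{23k}(t)$, restricted to $t^2-23k\geq8$. The jumps caused by this restriction total less than $10^{-5}$.

For $M\geq8$, the function $\log\PP(M)-C\sqrt M$ is convex and $C\sqrt M-\frac74\log M$ is concave. Writing $t_j=\sqrt{t^2-j}$, the first fact gives
\[
y_j'\leq C(t/t_j-1)\,y_j\leq\frac{Cj}{2t^2}(t/t_j)^{7/2}e^{C(t_j-t)}.
\]
The second then gives
\[
y_{23k}\leq y^k,\qquad y_{23k}'\leq\frac{23Ck}{2t^2}\,y^k,\qquad
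y=\exp\Bigl(-\frac{23C}{2t}+\frac{161}{4t^2}\Bigr).
\]
For $k\geq2$ both bounds increase with $t\in[9,26]$.

Suppose that $a\leq\xi\leq b$, where $[a,b]$ is an interval in the table below. Evaluate $t$ and $y$ at $\xi=b$, and set
\begin{gather*}
\bar\varepsilon=\frac1{(y^2;y)}-1,\qquad
\bar D=\frac{23C}{2t^2}(1+\bar\varepsilon)\sum_{k\geq2}\frac{ky^k}{1-y^k},\\
\Delta_*=\bar\varepsilon/\bar D,\qquad\Lambda=\bar\varepsilon/\kappa(a,\Delta_*).
\end{gather*}
In every row $\Delta_*\leq a/2$ and $(a-\Delta_*)^2>90$. By \eqref{kap} and concavity, $\min(\bar\varepsilon,\bar D\Delta)\leq\Lambda(K-1)$.

As $N'\leq N/4$, \eqref{cU} gives $U'_0\geq c'$. It also gives $U''_0\geq c''$ if $N''<90$, and in that case $\Delta>\Delta_*$. If $N''\geq90$ then
\[
U''_0\geq c^+(\beta'')+\varepsilon(N'')P(N'')-p(\lfloor(N''-19)/4\rfloor),
\]
while $c^+(\beta'')\leq(1+4\cdot10^{-5})P(N'')$. So in all cases
\[
U'_0U''_0\geq c'c''\bigl(1+\varepsilon(N)-\Lambda(K-1)-9\cdot10^{-5}\bigr).
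\]
Furthermore $U_{\beta,0}\leq P(N)(1+\varepsilon(N)+10^{-5})$.

It remains to control the negative terms of \eqref{H}. They have $\beta'=23k\delta$ and $j=2i\geq4$ with $i+1\mid k$, and then $U'_j\geq-1/(i+1)$. We have $(w+46i(i+1))/(i+1)\leq23kh$, and \eqref{third} gives $\sum_{j\geq4}|U''_j|\leq4\cdot3^{-kh}P(N)$. Since $k,h\geq3$, these terms total less than $0.1P(N)$ in absolute value.

Insert these estimates in \eqref{H}, and use \eqref{Pet} with Lemmas~\ref{sign} and~\ref{odd}. We find
\[
S(N)/P(N)\leq\Lambda\Gamma+10^{-4}\omega_++0.1\leq\Lambda\Gamma+N/1000.
\]
Let $P_+=e^{C\sqrt{N+1}}/(4\sqrt3(N+1))\geq P(N)$, and put
\[
S_*=S(N)/P_+,\qquad O_*=45e^{\lambda(\xi)}O(N)/P_+.
\]
Both increase with $N$. By \eqref{key} and Lemmas~\ref{sign} and~\ref{odd}, $\Gamma\leq\LL-O_*$. Moreover $\LL$ increases with $\xi$ and is largest for $\ell=3$. Consequently
\begin{equation}\label{last}
S_*(a)\leq\Lambda\bigl(\LL(b)-O_*(a)\bigr)+b^2/1000,
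\end{equation}
where the arguments are values of $\xi$, and $\ell=3$. In the table, $S_*$ and $O_*$ are rounded down and the last three columns are rounded up.
\[
\begin{array}{cc|cc|cc|c}
a&b&S_*(a)&O_*(a)&\LL(b)&\Lambda&\text{right side of \eqref{last}}\\\hline
13&14&7.76&3.30&19.62&0.457&7.66\\
14&15&10.7&4.21&23.3&0.498&9.74\\
15&16.5&14.4&5.19&29.2&0.580&14.2\\
16.5&18&21.1&6.80&35.9&0.666&19.8\\
18&19.5&29.5&8.55&43.4&0.753&26.7\\
19.5&21&39.6&10.4&51.5&0.840&35.0\\
21&22.5&51.6&12.4&60.4&0.929&45.1\\
22.5&24&65.5&14.5&70.0&1.027&57.6\\
24&25&80.8&16.6&76.8&1.093&66.5
\end{array}
\]
Every row contradicts \eqref{last}. Hence $\mult\beta<p(N+1)$, and the proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{B92} R. E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{B95} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

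\bibitem{CFL} L. Carbone, W. Freyn and K.-H. Lee, \emph{Dimensions of imaginary root spaces of hyperbolic Kac--Moody algebras}, Contemp. Math. \textbf{623} (2014); arXiv:1305.3318.

\bibitem{FF} A. J. Feingold and I. B. Frenkel, \emph{A hyperbolic Kac--Moody algebra and the theory of Siegel modular forms of genus $2$}, Math. Ann. \textbf{263} (1983), 87--144.

\bibitem{Frenkel} I. B. Frenkel, \emph{Representations of Kac--Moody algebras and dual resonance models}, Lectures in Appl. Math. \textbf{21} (1985), 325--353.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem{KMW} V. G. Kac, R. V. Moody and M. Wakimoto, \emph{On $E_{10}$}, in Differential geometrical methods in theoretical physics, Kluwer, 1988, 109--128.

\bibitem{Legros} G. B. Legros, \emph{A proof of Frenkel's bound for the hyperbolic Kac--Moody Lie algebra $A_1^{++}$}, arXiv:2609.35325.

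\bibitem{Niemann} P. Niemann, \emph{Some generalized Kac--Moody algebras with known root multiplicities}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~746.

\bibitem{Rad} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

\bibitem{Watson} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, second ed., Cambridge University Press, 1944.

\bibitem{Zuck} H. S. Zuckerman, \emph{On the coefficients of certain modular forms belonging to subgroups of the modular group}, Trans. Amer. Math. Soc. \textbf{45} (1939), 298--321.

\end{thebibliography}

\end{document}
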